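\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bt}{{\bf t}}
\newcommand{\ff}{{\bf f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tat}{t\^ete-\`a-t\^etes}

\begin{document}
\title[Invariants of $p$-groups in dimension three]{Rings of invariants of $p$-groups in dimension three are complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group of order $p^r$ and let $V$ be any three dimensional representation of $G$ over a field of characteristic $p$. We show that the ring of invariants is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.

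For elementary abelian groups this is a conjecture of Campbell, Shank and Wehlau. It was known for $r\le 4$ and, by work of Herzog and Trivedi, for the generic representation unless $p=3$ and $r$ is even. We also compute the invariants in this excluded case, and we give an explicit determinantal condition under which a representation has the generic leading monomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p>0$, let $G$ be a finite $p$-group and let $V$ be an $n$-dimensional representation of $G$ over $K$. The group acts on the right on the symmetric algebra $K[V]$ of $V^*$, and we study the ring of invariants $K[V]^G$. For $n\le 2$ it is a polynomial ring. For $n=3$ it is Cohen--Macaulay \cite{Sm}, whereas for $n=4$ this fails already for cyclic groups \cite{ES}. So $n=3$ is the only dimension in which it is unclear whether $K[V]^G$ is always a complete intersection. For cyclic groups it is, by Neusel \cite{N}.

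Campbell, Shank and Wehlau \cite{CSW} examined the case $n=3$ for the group $G=(\Z/p\Z)^r$, with generators $e_1,\dots,e_r$. They showed that the invariants form a polynomial ring except possibly when $p$ is odd and, in a suitable basis $X,Y,Z$ of $V^*$,
\begin{equation}\label{VM}
X\cdot e_l=X,\quad Y\cdot e_l=Y+c_{1l}X,\quad Z\cdot e_l=Z+2c_{1l}Y+(c_{1l}^2+c_{2l})X
\end{equation}
for a matrix $M=[c_{il}]\in K^{2\times r}$. This representation is denoted by $V_M$. It is called \emph{generic} if the $c_{il}$ are indeterminates and $K=\F_p(c_{il})$.

They made the following two conjectures \cite[\S 8]{CSW}. Here $K[X,Y,Z]$ has the graded reverse lexicographic order with $X<Y<Z$, and $N_G(Z)=\prod_{g\in G}Z\cdot g$. We have renumbered the generators in the second conjecture.

\medskip
\noindent{\bf Conjecture A.} {\em For every three dimensional representation $V$ of $G=(\Z/p\Z)^r$ over $K$, the ring $K[V]^G$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.}

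\medskip
\noindent{\bf Conjecture B.} {\em Let $p$ be odd, let $V$ be generic and let $s=\lceil r/2\rceil$. Then $K[V]^G$ is a complete intersection of embedding dimension $s+3$. It has a SAGBI basis $\{X,f_0,\dots,f_s,N_G(Z)\}$ with $LM(f_i)=Y^{\ve_i}$, where $\ve_0=p^s$ and the following holds.
\begin{enumerate}
\item If $r=2s$, then $\ve_i=p^{s+i-1}+2p^{s-i}$ for $i\ge1$, and the relations come from subducting the \tat
$$(f_1^p,f_0^{p+2}),\qquad (f_i^p,f_{i-1}f_0^{(p^2-1)p^{i-2}})\quad (2\le i\le s).$$
\item If $r=2s-1$, then $\ve_1=2p^{s-1}$ and $\ve_i=p^{s+i-2}+2p^{s-i}$ for $i\ge2$, and the relations come from subducting the \tat
$$(f_1^p,f_0^{2}),\qquad (f_2^p,f_1f_0^p),\qquad (f_i^p,f_{i-1}f_0^{(p^2-1)p^{i-3}})\quad (3\le i\le s).$$
\end{enumerate}}

Both conjectures were proved for $r\le3$ in \cite{CSW} and for $r=4$ by Pierron and Shank \cite{PS}, by stratifying $K^{2\times r}$ and computing on each stratum. Herzog and Trivedi \cite{HT} proved Conjecture~B for all $r$, apart from the case where $p=3$ and $r$ is even. As far as we know, Conjecture~A was open for every $r\ge5$.

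In this paper we prove the following.
\begin{enumerate}
\item Conjecture A holds, and it holds for \emph{every} group of order $p^r$, abelian or not, and for every prime $p$ (Theorem~\ref{main}).
\item Conjecture B holds for every odd $p$. Its conclusion holds for each $V_M$ for which $\lfloor r/2\rfloor+1$ explicit determinants are nonzero (Theorem~\ref{generic}). In particular the bound in (1) is sharp for odd $p$.
\end{enumerate}

Our construction of generators is a dehomogenized form of the SAGBI/Divide-by-$x$ algorithm of \cite{CSW}. As in \cite{HT}, the complete intersection property comes from a numerical semigroup which is built by repeated gluing in the sense of Watanabe \cite{Wa}. In the earlier papers the gluing condition is checked after the leading monomials have been computed. Here we prove it without knowing them. A Jacobian identity shows that the degree of each new generator exceeds the Frobenius number of the semigroup found so far, and this forces the gluing condition.

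The generators are key polynomials in the sense of MacLane \cite{Ma}, and the argument has relatives in characteristic zero. These are the semigroup theorem of Abhyankar and Moh \cite{AM}, the study of valuations at infinity of nonpositive thinness by Favre and Jonsson \cite[Appendix A]{FJ}, and Mondal's theorem that normal algebraic compactifications of ${\mathbb C}^2$ with irreducible boundary are weighted complete intersections \cite{Mo}. Our degree estimate is of the type proved in characteristic zero by Shestakov and Umirbaev \cite{SU} and by Kuroda \cite{K}. The usual proof differentiates with respect to one fixed generator, which in our situation produces factors divisible by $p$. Instead we use all the relations at once, and choose a minor of their Jacobian matrix whose leading term survives modulo $p$.

The paper is organized as follows. Section~2 collects facts on SAGBI bases, semigroups and dehomogenized invariants. In Section~3 we construct a SAGBI basis for an arbitrary $p$-group and bound its size. In Section~4 we produce the degrees predicted by Conjecture~B. The main theorems are proved in Section~5.

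\section{Preliminaries}

We write $LM$ and $LT$ for the leading monomial and the leading term. A subset of a subalgebra $A$ of a polynomial ring is a \emph{SAGBI basis} of $A$ if the leading monomial of each nonzero element of $A$ is a product of leading monomials of elements of the subset. Such a subset generates $A$. We use the following result of Robbiano and Sweedler \cite{RS}; see also \cite[Corollary 11.6]{St} and \cite[Theorem 2.1]{HT}.

\begin{thm}\label{RS}
Let $g_1,\dots,g_n$ be a SAGBI basis of $A$ consisting of homogeneous polynomials with leading coefficient $1$. Suppose that the binomials $\bt^{\ba_j}-\bt^{\bb_j}$ generate the kernel of the map $t_i\mapsto LM(g_i)$ on $K[t_1,\dots,t_n]$. Then subduction gives homogeneous identities
$${\bf g}^{\ba_j}-{\bf g}^{\bb_j}=\sum_{\ba}c_{j,\ba}\,{\bf g}^{\ba},\qquad LM({\bf g}^{\ba})<LM({\bf g}^{\ba_j}),$$
and the polynomials $\bt^{\ba_j}-\bt^{\bb_j}-\sum_\ba c_{j,\ba}\bt^\ba$ generate the kernel of $t_i\mapsto g_i$.
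\end{thm}

\begin{notation}\label{tel}
Let $\delta_0,\dots,\delta_h$ be positive integers. Let $H_i$ be the submonoid of $\N$ generated by $\delta_0,\dots,\delta_i$, and put
$$d_i=\gcd(\delta_0,\dots,\delta_i),\qquad n_i=d_{i-1}/d_i,\qquad F_i=-\delta_0+\sum_{j=1}^i(n_j-1)\delta_j .$$
We call the sequence \emph{telescopic} if $n_i>1$ and $n_i\delta_i\in H_{i-1}$ for $1\le i\le h$.

The \emph{weight} of $\ba=(a_0,\dots,a_i)\in\Z^{i+1}$, or of the monomial $\bt^\ba$, is $\sum a_j\delta_j$. We call $\ba$ \emph{reduced} if $0\le a_j<n_j$ for $1\le j\le i$, and \emph{standard} if moreover $a_0\ge0$. Vectors are padded with zeros when necessary.
\end{notation}

The next lemma is well known (compare \cite{Wa}).

\begin{lemma}\label{semi}
Let $\delta_0,\dots,\delta_h$ be telescopic and let $0\le i\le h$.
\begin{enumerate}
\item Each $n\in d_i\Z$ is the weight of a unique reduced $\ba\in\Z^{i+1}$, and $n\in H_i$ if and only if $\ba$ is standard.
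\item We have $F_i\notin H_i$. If $n\in d_i\Z\setminus H_i$, then $F_i-n\in H_i$. In particular $H_i$ contains every multiple of $d_i$ greater than $F_i$.
\item For $1\le j\le h$ let $\bb_j\in\N^j$ be the standard vector of weight $n_j\delta_j$. The binomials $t_j^{n_j}-\bt^{\bb_j}$ generate the kernel of the map $K[t_0,\dots,t_h]\to K[Y]$, $t_j\mapsto Y^{\delta_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $\delta_j$ generates the group $d_j\Z/d_{j-1}\Z$, which has order $n_j$. This gives the existence and uniqueness of $\ba$.

Now use $n_j\delta_j\in H_{j-1}$ for $j=i,i-1,\dots,1$ in turn. This rewrites any vector in $\N^{i+1}$ as a standard vector of the same weight, which proves (1). The same rewriting shows that every monomial is congruent to a standard one modulo the binomials in (3). Distinct standard monomials have distinct weights, so (3) follows.

The reduced vector of $F_i$ is $(-1,n_1-1,\dots,n_i-1)$, which is not standard. Subtracting from it a reduced vector with $a_0<0$ gives a standard vector. This proves (2).
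\end{proof}

Let $G\subset GL(V)$ be a finite $p$-group with $\dim V=3$. Since $G$ is unipotent, $V^*$ has a basis $X,Y,Z$ such that
\begin{equation}\label{act}
X\cdot g=X,\qquad Y\cdot g=Y+a_gX,\qquad Z\cdot g=Z+b_gY+c_gX .
\end{equation}
The maps $g\mapsto a_g$ and $g\mapsto b_g$ are homomorphisms to $(K,+)$. Put $y=Y/X$ and $z=Z/X$. Then $G$ acts faithfully on $R=K[y,z]$, and we set
$$A=K[X,Y,Z]^G,\qquad B=R^G .$$

We order the monomials of $R$ first by total degree and then by the exponent of $z$. Thus $y^n$ is the smallest monomial of degree $n$. For $f\in R$ we write $f^*=X^{\deg f}f\in K[X,Y,Z]$ for the homogenization. We write $J(f,f')$ for the Jacobian determinant with respect to $y,z$.

\begin{lemma}\label{hom}
Suppose that $B$ has a SAGBI basis $f_0,\dots,f_{h+1}$ with leading terms $y^{\delta_0},\dots,y^{\delta_h},z^{\delta_{h+1}}$, where $\delta_0,\dots,\delta_h$ is telescopic. Then $X,f_0^*,\dots,f_{h+1}^*$ is a SAGBI basis of $A$, and
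$$A\cong K[T,t_0,\dots,t_{h+1}]/(q_1,\dots,q_h),\qquad q_i\equiv t_i^{n_i}-\bt^{\bb_i}\pmod T,$$
where $q_i$ is obtained by subduction. The ring $A$ is a complete intersection of embedding dimension at most $h+3$. Equality holds if none of the monomials $\bt^{\bb_i}$ is a variable.
\end{lemma}

\begin{proof}
The nonzero homogeneous elements of $A$ are the $X^nf^*$ with $0\ne f\in B$. If $LM(f)=y^iz^j$, then $LM(X^nf^*)=X^nY^iZ^j$. This proves the first assertion.

Theorem~\ref{RS} and Lemma~\ref{semi}(3) give the presentation, with $T\mapsto X$ and $t_i\mapsto f_i^*$. The congruence holds because a monomial of degree $n$ which is smaller than $Y^n$ is divisible by $X$. As $\dim A=3$, the ideal of relations has height $h$, so $A$ is a complete intersection.

Each $q_i$ is homogeneous of weight $n_i\delta_i\ge2$, where $T$ has weight $1$. Hence $\bt^{\bb_i}$ is the only term of $q_i$ that can be linear, and the last assertion follows.
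\end{proof}

We shall use the following elementary fact several times.

\begin{rmk}\label{trans}
Let $D$ be a domain and let a finite additive subgroup $\Omega\subset D$ act on $D[x]$ by translations. An invariant of degree less than $|\Omega|$ lies in $D$, since it takes the same value at all points of $\Omega$. Division by $\pi=\prod_{\omega\in\Omega}(x+\omega)$ therefore shows that $D[x]^\Omega=D[\pi]$. The derivative $\pi'$ is also invariant, so it is the nonzero constant $\prod_{\omega\ne0}\omega$.
\end{rmk}

The first assertion of the next lemma is a case of a result of Campbell and Chuai \cite{CC}. We include a proof because we need the Jacobian.

\begin{lemma}\label{PQ}
We have $B=K[P,Q]$, where $P\in K[y]$ is monic, $\deg P$ is a power of $p$ and $J(P,Q)\ne0$. If $g\mapsto a_g$ is injective, then $J(P,Q)\in K^\times$.
\end{lemma}

\begin{proof}
Let $G_0=\{g: a_g=0\}$ and $\Omega=\{a_g:g\in G\}\cong G/G_0$. By Remark~\ref{trans} we have $R^{G_0}=K[y,\pi]$, where $\pi=\prod_{g\in G_0}z\cdot g$ and $\partial\pi/\partial z\neq0$. For $g\in G$ the polynomial $\pi\cdot g$ is $G_0$-invariant and monic in $z$, of the same degree as $\pi$. Hence $\pi\cdot g\in\pi+K[y]$.

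Put $\theta=\prod_{a\in\Omega\setminus\{0\}}(1-y/a)$. The polynomial $\sum_{a\in\Omega}\theta(y+a)$ is $\Omega$-invariant of degree less than $|\Omega|$. So it equals its value at $0$, which is $1$. Therefore the $G$-invariant
$$Q=\sum_{g\in G/G_0}(\theta\pi)\cdot g$$
lies in $\pi+K[y]$. It follows that $R^{G_0}=K[y][Q]$ and $B=K[y]^G[Q]=K[P,Q]$, where $P=\prod_{a\in\Omega}(y+a)$. Finally $J(P,Q)=P'\cdot\partial\pi/\partial z$ with $P'\in K^\times$, and $\pi=z$ if $G_0$ is trivial.
\end{proof}

Two pairs of generators of the polynomial ring $B$ differ by an automorphism of $B$. So their Jacobians differ by a factor in $K^\times$.

\section{When $G$ is an arbitrary $p$-group}

The group plays no role in the first proposition, which holds over any field.

\begin{proposition}\label{key}
Let $P,Q\in R$ satisfy $J(P,Q)\ne0$ and $LT(P)=y^{\delta_0}$. Then $K[P,Q]$ contains elements $f_0=P,f_1,\dots,f_{h+1}$, with $h\ge0$, which have leading coefficient $1$ and whose degrees $\delta_i=\deg f_i$ satisfy the following.
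\begin{enumerate}
\item The sequence $\delta_0,\dots,\delta_h$ is telescopic and $LM(f_i)=y^{\delta_i}$ for $i\le h$. The monomial $LM(f_{h+1})$ is divisible by $z$.
\item We have $K[f_0,f_1]=K[P,Q]$. The products $\ff^\ba f_{h+1}^n$, with $\ba\in\N^{h+1}$ standard and $n\ge0$, form a $K$-basis of $K[P,Q]$ and have distinct leading monomials. Hence $f_0,\dots,f_{h+1}$ is a SAGBI basis.
\item We have $\delta_{i+1}\ge F_i+2$ for $0\le i\le h$.
\item If $k\le h$ and $\delta_k/d_h\ne0$ in $K$, then
$$\deg J(f_k,f_{h+1})=F_h+\delta_k+\deg J(P,Q).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $J(P,Q)\ne0$, the elements $P$ and $Q$ are algebraically independent. We write $\deg_Q$ for the degree as a polynomial in $Q$ over $K[P]$.

Suppose that we have found $f_0,\dots,f_i$ with $LT(f_j)=y^{\delta_j}$, such that $\delta_0,\dots,\delta_i$ is telescopic and the following conditions hold.
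\begin{enumerate}
\item[(a)] For $1\le j\le i$ we have $\deg_Qf_j=n_1\cdots n_{j-1}$, and the coefficient of the highest power of $Q$ in $f_j$ lies in $K^\times$.
\item[(b)] For $1\le j<i$ we have $\delta_{j+1}<n_j\delta_j$, and $f_0,\dots,f_{j+1}$ satisfy a relation
\begin{equation}\label{rel}
\Phi_j=t_j^{n_j}-\bt^{\bb_j}-\Psi_j(t_0,\dots,t_j)-\lambda_jt_{j+1},
\end{equation}
where $\lambda_j\in K^\times$ and every monomial of $\Psi_j$ has weight less than $n_j\delta_j$.
\end{enumerate}
For $i=0$ these conditions are empty.

Let $M_i$ be the $K$-span of the $\ff^\ba$ with $\ba\in\N^{i+1}$ standard. The leading monomials of these products are the $y^n$ with $n\in H_i$, and each occurs once. By (a), the $Q$-degrees of the products $f_1^{a_1}\cdots f_i^{a_i}$ with $0\le a_j<n_j$ take each value below $n_1\cdots n_i$ exactly once. Hence
$$M_i=\{f\in K[P,Q]:\deg_Qf<n_1\cdots n_i\}.$$

Let $\varphi=Q$ if $i=0$, and $\varphi=f_i^{n_i}$ if $i\ge1$. Then $\deg_Q\varphi=n_1\cdots n_i$, so $0\notin\varphi+M_i$. Choose an element of $\varphi+M_i$ whose leading monomial is as small as possible. Write it as $\lambda_if_{i+1}$, where $f_{i+1}$ has leading coefficient $1$. Then (a) holds for $j=i+1$, and by minimality
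\begin{equation}\label{new}
LM(f_{i+1})\ne y^n\quad\text{for all } n\in H_i .
\end{equation}

If $i=0$, then $K[f_0,f_1]=K[P,Q]$ and $J(f_0,f_1)=\lambda_0^{-1}J(P,Q)$. If $i\ge1$, then $f_i^{n_i}-\ff^{\bb_i}$ lies in $\varphi+M_i$ and has degree less than $n_i\delta_i$. So $\delta_{i+1}<n_i\delta_i$. The element $f_i^{n_i}-\ff^{\bb_i}-\lambda_if_{i+1}$ of $M_i$ then also has degree less than $n_i\delta_i$, so it is a combination of standard products of weight less than $n_i\delta_i$. This gives (b) for $j=i$.

In both cases Lemma~\ref{jac} below applies, and it gives $\delta_{i+1}\ge F_i+2$.

If $z$ divides $LM(f_{i+1})$, we put $h=i$ and stop. Otherwise $LM(f_{i+1})=y^{\delta_{i+1}}$, and $\delta_{i+1}\notin H_i$ by \eqref{new}. Since $\delta_{i+1}>F_i$, Lemma~\ref{semi}(2) shows that $d_i\nmid\delta_{i+1}$, that is, $n_{i+1}>1$. The number $n_{i+1}\delta_{i+1}$ is a multiple of $d_i$ greater than $F_i$, so it lies in $H_i$ by the same lemma. Thus $\delta_0,\dots,\delta_{i+1}$ is telescopic and the construction continues. It ends because the $d_i$ decrease strictly.

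This proves (1) and (3), and (4) is part of Lemma~\ref{jac}. The products in (2) form a basis, by the same count of $Q$-degrees as above. Their leading monomials are distinct because the exponent of $z$ determines $n$.
\end{proof}

It remains to prove the degree estimate used in the induction.

\begin{lemma}\label{jac}
Let $\delta_0,\dots,\delta_i$ be telescopic, where $i\ge0$. Let $f_0,\dots,f_{i+1}\in R$ be nonzero, with $LT(f_j)=y^{\delta_j}$ for $j\le i$ and $J(f_0,f_1)\ne0$. Put $\delta_{i+1}=\deg f_{i+1}$. Assume that, for $1\le j\le i$, we have $\delta_{j+1}<n_j\delta_j$ and a relation \eqref{rel}.

Then, for each $k\le i$ such that $\delta_k/d_i\ne0$ in $K$, we have $J(f_k,f_{i+1})\ne0$ and
$$\deg J(f_k,f_{i+1})=F_i+\delta_k+\deg J(f_0,f_1).$$
Moreover $\delta_{i+1}\ge F_i+2$.
\end{lemma}

\begin{proof}
Consider the $i\times(i+2)$ matrix
$${\mathcal J}=\Big[\frac{\partial\Phi_j}{\partial t_l}(\ff)\Big]_{1\le j\le i,\ 0\le l\le i+1}.$$
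Let $\Delta_k$ be the minor of ${\mathcal J}$ obtained by deleting the columns $k$ and $i+1$; for $i=0$ it is $1$.

\smallskip
\noindent{\bf Claim 1.} $\Delta_k\,J(f_0,f_1)=\pm\lambda_1\cdots\lambda_i\,J(f_k,f_{i+1})$.
\smallskip

Let $\be_0,\dots,\be_{i+1}$ be the unit vectors. Let $W$ be the square matrix obtained by appending the rows $\be_k$ and $\be_{i+1}$ to ${\mathcal J}$. Let $U$ be the square matrix with columns
$$(\partial f_l/\partial y)_l,\quad(\partial f_l/\partial z)_l,\quad\be_2,\ \dots,\ \be_{i+1}.$$
Then $\det W=\pm\Delta_k$ and $\det U=J(f_0,f_1)$. The chain rule, applied to $\Phi_j(\ff)=0$, gives
$$WU=\begin{bmatrix}0&{\mathcal J}'\\ {\mathcal J}''&*\end{bmatrix}.$$
Here ${\mathcal J}''$ is the Jacobian matrix of $(f_k,f_{i+1})$, and ${\mathcal J}'$ consists of the columns $2,\dots,i+1$ of ${\mathcal J}$. The matrix ${\mathcal J}'$ is triangular with diagonal entries $-\lambda_j$. Taking determinants proves the claim.

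\smallskip
\noindent{\bf Claim 2.} $\Delta_k=\pm(\delta_k/d_i)\,y^{F_i+\delta_k}+(\text{terms of lower degree})$.
\smallskip

Let $\mu=[\mu_{jl}]$ be the $i\times(i+1)$ integer matrix whose $j$-th row is $n_j\be_j-\bb_j$. The binomial $t_j^{n_j}-\bt^{\bb_j}$ has weight $n_j\delta_j$, and all other terms of $\Phi_j$ have smaller weight. So for $l\le i$
$$\frac{\partial\Phi_j}{\partial t_l}(\ff)=\mu_{jl}\,y^{n_j\delta_j-\delta_l}+(\text{terms of lower degree}).$$
(If the exponent is negative, then both this entry and $\mu_{jl}$ are zero.) We also have
$$\sum_{j=1}^in_j\delta_j-\sum_{0\le l\le i,\ l\ne k}\delta_l=F_i+\delta_k .$$
Hence $\Delta_k=\mu^{(k)}y^{F_i+\delta_k}+(\text{terms of lower degree})$, where $\mu^{(k)}\in\Z$ is the minor of $\mu$ obtained by deleting column $k$.

Deleting column $0$ leaves a triangular matrix, so $\mu^{(0)}=n_1\cdots n_i=\delta_0/d_i$. Since $\mu$ annihilates the vector $(\delta_0,\dots,\delta_i)$, Cramer's rule over ${\mathbb Q}$ gives $\mu^{(k)}=\pm\delta_k/d_i$. This proves the claim.

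\smallskip
The two claims give the formula for $\deg J(f_k,f_{i+1})$. The integers $\delta_0/d_i,\dots,\delta_i/d_i$ have greatest common divisor $1$, so one of them is nonzero in $K$. For the corresponding $k$ we get
$$F_i+\delta_k\le\deg J(f_k,f_{i+1})\le\delta_k+\delta_{i+1}-2 . \qedhere$$
\end{proof}

We return to a group $G$ of order $p^r$ acting faithfully as in \eqref{act}. Consider all pairs $(P,Q)$ such that $B=K[P,Q]$ and $LT(P)=y^{\delta_0}$ with $\delta_0$ a power of $p$. By Lemma~\ref{PQ} such pairs exist, and all of them have nonzero Jacobian. We fix one for which $\delta_0$ is \emph{minimal}, and let $f_0,\dots,f_{h+1}$ be as in Proposition~\ref{key}. All $d_i$ and $n_i$ are then powers of $p$.

\begin{proposition}\label{group}
With these choices the following statements hold.
\begin{enumerate}
\item We have $LM(f_{h+1})=z^{\delta_{h+1}}$ and $d_h\delta_{h+1}=p^r$.
\item We have $h\le\lceil r/2\rceil$.
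\item If $p$ is odd, then none of the monomials $\bt^{\bb_i}$ is a variable.
\item Suppose that $g\mapsto a_g$ and $g\mapsto b_g$ are both injective. Then $\delta_{h+1}=p^r$, $F_h=p^r-2$ and
$$H_h=\{\deg f(y,0): f\in B,\ f(y,0)\ne0\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The norm $N_G(z)=\prod_gz\cdot g\in B$ has leading monomial $z^{p^r}$, which must be a product of the $LM(f_i)$. Hence $LM(f_{h+1})$ is a power of $z$.

Comparing leading monomials, we see that $R$ is free over $K[f_0,f_{h+1}]$ with basis $\{y^iz^j: i<\delta_0,\ j<\delta_{h+1}\}$. By Proposition~\ref{key}(2), $B$ is free over the same ring, of rank $n_1\cdots n_h=\delta_0/d_h$. The quotient of the two ranks is $d_h\delta_{h+1}$. It is also the degree $p^r$ of $K(y,z)$ over $K(y,z)^G$.

\smallskip
(2) We may assume that $h\ge1$. Suppose that $\delta_1$ divides $\delta_0$. Since $n_1>1$, the number $\delta_1$ is then a smaller power of $p$, and the pair $(f_1,f_0)$ contradicts the minimality of $\delta_0$. So $n_1=\delta_0/d_1$ and $n'=\delta_1/d_1$ are coprime integers greater than $1$, and
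\begin{equation}\label{F1}
F_1=d_1\big((n_1-1)(n'-1)-1\big)\ge d_1 .
\end{equation}
For $1\le i<h$, Proposition~\ref{key}(3) gives
$$F_{i+1}=F_i+(n_{i+1}-1)\delta_{i+1}>n_{i+1}F_i,$$
that is, $d_{i+1}F_{i+1}>d_iF_i$. Therefore
$$p^r=d_h\delta_{h+1}>d_hF_h\ge d_1F_1\ge d_1^2 .$$
Thus $d_1\le p^{\lceil r/2\rceil-1}$. As $d_1>\dots>d_h$ are powers of $p$, we get $h\le\lceil r/2\rceil$.

\smallskip
(3) We must show that $n_i\delta_i\ne\delta_j$ for $j<i$. For $i=1$ this holds because $\delta_1\nmid\delta_0$. For $i\ge2$ we have $n_i\ge3$, so $n_i\delta_i>3F_{i-1}$. If $2\le j<i$, then $\delta_j\le F_j\le F_{i-1}$. Finally $\max(n_1,n')\ge3$, so \eqref{F1} gives
$$3F_{i-1}\ge 3F_1\ge3d_1\big(\max(n_1,n')-2\big)\ge\max(\delta_0,\delta_1).$$

\smallskip
(4) Let $\bar f$ be the homogeneous part of top degree of $f_{h+1}$. It is invariant under the substitutions $z\mapsto z+b_gy$, and it is monic in $z$ of degree $\delta_{h+1}\le p^r$. By Remark~\ref{trans},
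$$\bar f=\prod_{g\in G}(z+b_gy)+cy^{p^r}\quad(c\in K),\qquad \partial\bar f/\partial z\ne0 .$$
In particular $\delta_{h+1}=p^r$ and $d_h=1$. Choose $k\le h$ with $p\nmid\delta_k$. Then $J(y^{\delta_k},\bar f)\ne0$, so $\deg J(f_k,f_{h+1})=\delta_k+p^r-2$. By Lemma~\ref{PQ}, $J(P,Q)$ is a constant. Proposition~\ref{key}(4) now gives $F_h=p^r-2$.

Since $N_G(z)$ and $f_{h+1}$ have the same leading monomial, the products $\ff^\ba N_G(z)^n$ with $\ba$ standard also form a basis of $B$. Setting $z=0$ kills those with $n>0$. It sends those with $n=0$ to polynomials whose degrees are the elements of $H_h$, each occurring once.
\end{proof}

\section{When $G$ is elementary abelian and $M$ is general}

In this section $p$ is odd and $G=(\Z/p\Z)^r$ acts on $V_M$ as in \eqref{VM}, with $r\ge2$. We put $m=\lfloor r/2\rfloor$ and $s=\lceil r/2\rceil$, so that $r=m+s$ and $s-1\le m\le s$. As in \cite{CSW}, we use the coordinate $w=y^2-z$, for which
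$$y\cdot e_l=y+c_{1l},\qquad w\cdot e_l=w-c_{2l}.$$

\begin{notation}\label{minors}
For $0\le j\le m$, let $D_j$ be the determinant of the $r\times r$ matrix with rows
$$(c_{11}^{p^i},\dots,c_{1r}^{p^i})\quad(0\le i<r-j),\qquad (c_{21}^{p^i},\dots,c_{2r}^{p^i})\quad(0\le i<j).$$
Let $E_j$ be the submonoid of $\N$ generated by
$$p^s,\qquad 2p^m,\qquad p^{r-1-l}+2p^l\quad(j\le l<m).$$
\end{notation}

Throughout the section we assume that $D_0D_1\cdots D_m\ne0$. For $r=4$ this is the condition of \cite[\S3]{PS}. The first lemma describes the semigroups of \cite[\S5]{HT}.

\begin{lemma}\label{eps}
The sequence $\ve_0,\dots,\ve_s$ of Conjecture~B is telescopic with $d_i=p^{s-i}$. Its binomials $t_i^{n_i}-\bt^{\bb_i}$ correspond to the \tat\ listed there. For $0\le j\le m$, the monoid $E_j$ is generated by $\ve_0,\dots,\ve_{s-j}$, and the number $F_{s-j}$ of this sequence is $p^{r-j}-2p^j$.
\end{lemma}

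\begin{proof}
For $0\le l<m$ we have $\ve_{s-l}=p^{r-1-l}+2p^l$, and $r-1-l>l$. Also $2p^m$ equals $2\ve_0$ if $r$ is even and $\ve_1$ if $r$ is odd. This gives the values of $d_i$ and the generators of $E_j$.

The two members of each listed pair have the same weight, by substitution, and the second member is standard. So the sequence is telescopic with the stated binomials. The formula for $F_{s-j}$ is immediate for $j=m$. For $j<m$ it follows by descending induction from
$$p^{r-j-1}-2p^{j+1}+(p-1)(p^{r-1-j}+2p^j)=p^{r-j}-2p^j. \qedhere$$
\end{proof}

The invariants in the next lemma are normalized minors of the kind used in \cite{CSW,PS,HT}. The recurrence between them takes the place of the Pl\"ucker relations used there.

\begin{lemma}\label{L}
For $0\le j\le m$ there is an invariant $L_j=\gamma_j(w)+\theta_j(y)$, where $\gamma_j$ and $\theta_j$ are additive polynomials, $\gamma_j$ is monic of degree $p^j$, and $\deg\theta_j\le p^{r-1-j}$ with equality if $j<m$. For $1\le j<m$, the polynomial $\gamma_{j-1}$ is a $K$-linear combination of $\gamma_j^p$, $\gamma_j$ and $\gamma_{j+1}$.
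\end{lemma}

\begin{proof}
Let $U_j$ be the span of the $y^{p^i}$ with $i<r-j$ and the $w^{p^i}$ with $i<j$. The linear map $U_j\to K^r$, $f\mapsto(f\cdot e_l-f)_l$, has determinant $\pm D_j\neq 0$. So $U_j$ contains no nonzero invariant, and $w^{p^j}+U_j$ contains a unique invariant $L_j$. If $j<m$, then $L_j\notin U_{j+1}$, which means that $\deg\theta_j=p^{r-1-j}$.

Let $1\le j<m$. For a suitable $c\in K$ the invariant $L_j^p-L_{j+1}-cL_j$ lies in $Kw^{p^{j-1}}+U_{j-1}$. Hence it is a multiple of $L_{j-1}$. It is nonzero, because $y^{p^{r-j}}$ occurs in $L_j^p$ but not in $L_j$ or $L_{j+1}$.
\end{proof}

The induction in the following proof is modelled on that of \cite{HT}. We carry it out on the line $z=0$, and we do not need to compute any coefficients.

\begin{proposition}\label{degrees}
Each element of $E_0$ is the degree of a polynomial in the algebra $C=\{f(y,0):f\in B\}$.
\end{proposition}

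\begin{proof}
We write $O(y^n)$ for a Laurent polynomial in $y$ of degree at most $n$. Let $\Lambda_j$ be the span of $y,y^p,\dots,y^{p^j}$, and put $\sigma_j=\gamma_j(y^2)$. Since $p>2$, every element of $\sigma_j+\Lambda_j$ has the form $y^{2p^j}+O(y^{p^j})$.

Setting $z=0$ in $L_{m-1}$ and $L_m$ and rescaling, we obtain elements $u,v\in C$ with
$$u=y^{p^s}+\ell,\qquad \ell\in\kappa\sigma_{m-1}+\Lambda_{s-1},\qquad v\in\sigma_m+\Lambda_{s-1},$$
where $\kappa\ne0$. Thus
$$v=y^{2p^m}+O(y^{p^m}),\qquad \ell=\kappa'y^{2p^{s-1}}+O(y^{p^{s-1}}),$$
where $\kappa'=\kappa$ if $r$ is even and $\kappa'=0$ if $r$ is odd. Multiplying out gives
\begin{align}
\ell^2&=cy^{p^s+p^{s-1}}+O(y^{p^s}),\label{E1}\\
u^n&=y^{np^s}\big(1+cy^{-p^{s-1}}+O(y^{-2p^{s-1}})\big)\qquad(n\ge0),\label{E2}\\
\ell^pv&=cy^{p^{s+1}+p^m}+O(y^{p^{s+1}}),\label{E3}\\
\ell^pu&=O(y^{p^{s+1}}).\label{E4}
\end{align}
Here $c$ denotes a constant which may change from line to line. It is zero unless $p=3$ and $r$ is even.

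For a power $q$ of $p$, let $W_q$ be the vector space of all $\xi\in K[y]$ such that $C$ contains an element of the form $y^q\xi+O(y^q)$. Put $q_j=p^{r-1-j}$.

\smallskip
\noindent{\bf Claim.} For $0\le j<m$, the space $W_{q_j}$ meets $\sigma_j+\Lambda_j$.
\smallskip

The claim provides an element $g_j\in C$ with
\begin{equation}\label{gj}
g_j=y^{q_j+2p^j}\big(1+O(y^{-p^j})\big).
\end{equation}
The degrees of $u,v,g_0,\dots,g_{m-1}$ generate $E_0$, so the claim implies the proposition. We prove it by descending induction on $j$.

\smallskip
\noindent\underline{Case $j=m-1$}. Here $q_j=p^s$, and
$$u^2-v^{p^{s-m}}=2y^{p^s}\ell+\ell^2+O(y^{p^s}).$$
By \eqref{E1}, $W_{p^s}$ meets $\sigma_{m-1}+\Lambda_{s-1}$. This is the claim if $r$ is even. If $r$ is odd, then $s-1=m$ and $v^{(p+1)/2}=y^{p^s+p^m}+O(y^{p^s})$. So $y^{p^m}\in W_{p^s}$, and we may remove the term $y^{p^m}$.

\smallskip
\noindent\underline{From $j$ to $j-1$}. Let $1\le j<m$ and $q=q_{j-1}=p^{r-j}$. Assume that $g_j,\dots,g_{m-1}$ have been found. We show:
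\begin{enumerate}
\item[(i)] $W_q$ meets $\sigma_j^p+\Lambda_{j+1}$;
\item[(ii)] $W_q$ meets $\sigma_i+\Lambda_i$ for $i=j$ and $i=j+1$;
\item[(iii)] $W_q\cap\Lambda_i$ contains an element of degree $p^i$ for $i=j$ and $i=j+1$.
\end{enumerate}

For (i) take $g_j^p$.

For (ii), first let $i<m$, and write $g_i=y^{q_i}\xi+O(y^{q_i})$ with $\xi\in\sigma_i+\Lambda_i$. The number $n=(q-q_i)/p^s$ is a positive integer, and $\deg\xi\le2p^{s-1}$. So \eqref{E2} gives
$$g_iu^n=y^q\big(\xi+cy^{-p^{s-1}}\xi\big)+O(y^q).$$
The product $y^{-p^{s-1}}\xi$ is $O(1)$ if $i<s-1$, and it is $y^{p^i}+O(1)$ if $i=s-1$. This proves (ii) for $i<m$. If $i=m$, then $q=p^{s+1}$, and (ii) follows from $u^pv=y^qv+\ell^pv$ and \eqref{E3}.

For (iii), first let $i\le s-1$. By \eqref{E2} and \eqref{gj}, each of $u,v,g_i,\dots,g_{m-1}$ is a power of $y$ times $1+O(y^{-p^i})$. Their degrees generate $E_i$. The number $q+p^i$ is a multiple of $p^i$ greater than $p^{r-i}-2p^i$, so it lies in $E_i$ by Lemmas~\ref{eps} and~\ref{semi}(2). Hence some product of these elements equals $y^{q+p^i}+O(y^q)$, and $y^{p^i}\in W_q$.

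The remaining case of (iii) is $i=m=s$, where $j=m-1$ and $q=p^{s+1}$. Then $u^{p+1}=y^qu+O(y^q)$ by \eqref{E4}, so $u\in W_q$. By (ii), $W_q$ also contains an element $\xi$ of $\sigma_{m-1}+\Lambda_{m-1}$. The difference $u-\kappa\xi$ lies in $y^{p^s}+\Lambda_{s-1}$, as required.

By (i), (ii) and Lemma~\ref{L}, the space $W_q$ meets $\sigma_{j-1}+\Lambda_{j+1}$. Using (iii) we remove the terms $y^{p^{j+1}}$ and $y^{p^j}$. So $W_q$ meets $\sigma_{j-1}+\Lambda_{j-1}$.
\end{proof}

\section{Proofs of the conjectures}

The first theorem contains Conjecture~A. We use Notation~\ref{tel} and the vectors $\bb_i$ of Lemma~\ref{semi}.

\begin{thm}\label{main}
Let $p$ be a prime, let $K$ be a field of characteristic $p$, and let $G$ be a group of order $p^r$. Let $V$ be a three dimensional representation of $G$ over $K$. Then $K[V]^G$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.

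More precisely, let $X,Y,Z$ be a basis of $V^*$ as in \eqref{act}. Then there are an integer $h$ with $0\le h\le\lceil r/2\rceil$, a telescopic sequence $\delta_0,\dots,\delta_h$ and a positive integer $\delta_{h+1}$ with the following properties.
\begin{enumerate}
\item The ring $K[V]^G$ has a homogeneous SAGBI basis with leading monomials
$$X,\ Y^{\delta_0},\ \dots,\ Y^{\delta_h},\ Z^{\delta_{h+1}},$$
and $d_h\delta_{h+1}$ is the order of the image of $G$ in $GL(V)$.
\item We have
$$K[V]^G\cong\frac{K[T,t_0,\dots,t_{h+1}]}{(q_1,\dots,q_h)},\qquad q_i\equiv t_i^{n_i}-\bt^{\bb_i}\pmod T .$$
\item If $p$ is odd, then the embedding dimension is exactly $h+3$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $G$ by its image in $GL(V)$ does not increase $r$, so we may assume that $V$ is faithful. By Propositions~\ref{key} and~\ref{group}(1), the ring $B$ has a SAGBI basis of the form required in Lemma~\ref{hom}. That lemma, together with $d_h\delta_{h+1}=|G|$, gives (1), (2) and the complete intersection property. The bound on $h$ is Proposition~\ref{group}(2). Assertion (3) follows from Proposition~\ref{group}(3) and the last statement of Lemma~\ref{hom}.
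\end{proof}

The second theorem uses Notation~\ref{minors}.

\begin{thm}\label{generic}
Let $p$ be odd, let $r\ge2$ and let $G=(\Z/p\Z)^r$. Suppose that $M\in K^{2\times r}$ satisfies
$$D_0D_1\cdots D_{\lfloor r/2\rfloor}\ne0 .$$
Then all the conclusions of Conjecture~B hold for $K[V_M]^G$. In particular its embedding dimension is $\lceil r/2\rceil+3$. The hypothesis is satisfied by the generic representation.
\end{thm}

\begin{proof}
Since $D_0\ne0$, the elements $c_{11},\dots,c_{1r}$ are linearly independent over $\F_p$. So $V_M$ is faithful, and the maps $g\mapsto a_g$ and $g\mapsto b_g=2a_g$ are injective.

Let $H=H_h$ be the semigroup of Proposition~\ref{group}. By part (4) of that proposition and Proposition~\ref{degrees}, we have $E_0\subseteq H$. By the same part and Lemma~\ref{semi}(2), we have $p^r-2\notin H$.

Suppose that $n\in H\setminus E_0$. Lemmas~\ref{eps} and~\ref{semi}(2), applied to $\ve_0,\dots,\ve_s$, give $p^r-2-n\in E_0$. Then $p^r-2\in H$, a contradiction. Therefore $H=E_0$.

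It follows that the leading monomials of $B$ are generated by $y^{\ve_0},\dots,y^{\ve_s}$ and $z^{p^r}$. Choose elements of $B$ with leading terms $y^{\ve_0},\dots,y^{\ve_s}$. Together with $N_G(z)$ they form a SAGBI basis of $B$. By Lemmas~\ref{hom} and~\ref{eps}, their homogenizations and $X$ form a SAGBI basis as in Conjecture~B, with the relations stated there. No second member of a listed pair is a single generator, so the embedding dimension is $s+3$.

Finally, if the $c_{il}$ are indeterminates, then the $r!$ terms in the expansion of $D_j$ are distinct monomials. So $D_j\ne0$.
\end{proof}

\begin{rmk}
The $D_j$ are nonzero polynomials in the entries of $M$. Hence, for odd $p$ and $r\ge2$, the bound of Theorem~\ref{main} is attained over every infinite field of characteristic $p$. We make no claim about sharpness for $p=2$. For representations not covered by Theorem~\ref{generic}, the degrees $\delta_i$ are produced by the construction in Proposition~\ref{key}, but we do not give closed formulas for them.
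\end{rmk}

\begin{thebibliography}{CSW}

\bibitem[AM]{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. 260 (1973), 47--83; 261 (1973), 29--54.

\bibitem[CC]{CC} H.~E.~A. Campbell and J. Chuai, \emph{Invariant fields and localized invariant rings of $p$-groups}, Q. J. Math. 58 (2007), 151--157.

\bibitem[CSW]{CSW} H.~E.~A. Campbell, R.~J. Shank and D.~L. Wehlau, \emph{Rings of invariants for modular representations of elementary abelian $p$-groups}, Transform. Groups 18 (2013), 1--22.

\bibitem[ES]{ES} G. Ellingsrud and T. Skjelbred, \emph{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compositio Math. 41 (1980), 233--244.

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 309--349.

\bibitem[HT]{HT} J. Herzog and V. Trivedi, \emph{Rings of invariants for three dimensional modular representations}, arXiv:2205.01908.

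\bibitem[K]{K} S. Kuroda, \emph{A generalization of the Shestakov--Umirbaev inequality}, J. Math. Soc. Japan 60 (2008), 495--510.

\bibitem[Ma]{Ma} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem[Mo]{Mo} P. Mondal, \emph{Analytic compactifications of ${\mathbb C}^2$ part II -- one irreducible curve at infinity}, arXiv:1307.5577.

\bibitem[N]{N} M.~D. Neusel, \emph{Invariants of some abelian $p$-groups in characteristic $p$}, Proc. Amer. Math. Soc. 125 (1997), 1921--1931.

\bibitem[PS]{PS} T. Pierron and R.~J. Shank, \emph{Rings of invariants for the three-dimensional modular representations of elementary abelian $p$-groups of rank four}, Involve 9 (2016), no.~4, 551--581.

\bibitem[RS]{RS} L. Robbiano and M. Sweedler, \emph{Subalgebra bases}, in Commutative Algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, 1990, 61--87.

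\bibitem[SU]{SU} I.~P. Shestakov and U.~U. Umirbaev, \emph{Poisson brackets and two-generated subalgebras of rings of polynomials}, J. Amer. Math. Soc. 17 (2004), 181--196.

\bibitem[Sm]{Sm} L. Smith, \emph{Some rings of invariants that are Cohen--Macaulay}, Canad. Math. Bull. 39 (1996), 238--240.

\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem[Wa]{Wa} K. Watanabe, \emph{Some examples of one dimensional Gorenstein domains}, Nagoya Math. J. 49 (1973), 101--109.

\end{thebibliography}
\end{document}
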